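# Collective stability of convex particles via the pressure and the minimum cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rattlers of a jammed packing are the particles that can be freed from all of their contacts. Morse and Corwin detect rattling spheres one at a time, using the convex hull or the radical Voronoi cell. We show that such tests can miss arbitrarily large rattling clusters on an open set of radii, and we give an exact criterion that includes collective motions and rotations. It applies in every dimension to convex semialgebraic particles of generic sizes, such as ellipsoids and polyhedra. All self-stresses of a jammed packing of such particles give proportional particle pressures, and the rattlers are exactly the particles whose pressure always vanishes. One linear least-squares problem therefore finds them, even in hypostatic or hyperstatic packings. For spheres with a rigid backbone, a minimum cut finds the backbone in almost linear time if the packing is isostatic, or if it is two dimensional with generic radii.

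## I. Introduction

A packing of hard particles is jammed when no small rearrangement leaves room for all of its particles to grow. Usually only some of the particles, the backbone, are responsible. The rest are rattlers, and they must be identified before contacts, forces or vibrations can be analyzed.

Morse and Corwin [1] proved that a sphere is held by its neighbors exactly when its center is interior to the convex hull of theirs or, equivalently, when it is the unique maximum inscribed sphere of its radical Voronoi cell. Applied recursively, this improves on counting contacts. However, the test moves one particle at a time and does not treat rotations. Collective motions of spheres can be found by linear programming [2] or by a dynamical protocol with repeated matrix inversions [3]. If the contact forces are unique up to scale, they can also be read from a null vector [4]. Such uniqueness is proved for generic disks in certain containers [5, 6], but those arguments are planar (see Ref. [7] for partial results in three dimensions). Non-spherical particles present a further difficulty. Their packings can be jammed with fewer contacts than degrees of freedom, and the established tests then require contact curvatures [8].

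Here we give an exact classification of rattlers for convex particles of generic sizes in any dimension. It requires no curvatures, no inequality constraints, no smoothness of the particles and no uniqueness of the forces. For spheres we also give a faster test that uses only the contact graph. In the isostatic case that test certifies its own answer, even when the radii are equal.

The main idea is to ask how the scale at which the packing jams depends on the size of one particle. The logarithmic derivative of this scale turns out to fix the particle's share of the pressure in every self-stress, and it vanishes exactly for rattlers. The use of generic radii, and a sign-counting argument that we adapt for disks, come from Refs. [5, 6]. Related genericity results in optimization perturb every constraint independently and obtain unique multipliers [9]. We have only one parameter per particle, and the multipliers need not be unique. Our graph test is related to the pebble game [10], which has been applied to jammed networks [11], and it uses Picard's closure construction [12]. What is new there is the proof that it finds the backbone.

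Section II fixes the definitions. Section III proves the main results, Theorem 5 for general shapes and Theorems 6 and 7 for spheres. Section IV gives the algorithms and their cost, and Sec. V treats other models and states the limits of the results.

## II. Definitions

Throughout, $d\ge2$ and there are $N$ particles. A set is *semialgebraic over a field* $K\subset\mathbb R$ if it is a finite Boolean combination of polynomial inequalities with coefficients in $K$.

**Definition 1.** Particle $i$ is the body $D_i=\mathbf r_i+\sigma_iR_iQ_i$. Here $\sigma_i>0$ is its size, $R_i$ is a rotation, and $Q_i$ is a compact convex semialgebraic set with the origin in its interior. We write $q=(\mathbf r_i,R_i)_{i\le N}$. The particles lie either in a fixed periodic box or in a container bounded by finitely many fixed *walls*. Walls are closed convex semialgebraic sets with interior, such as half-spaces or pinned balls. In a *packing*, the interior of each particle is disjoint from every other body.

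We assume that no particle touches its own periodic image, or touches two bodies at the same point in the case of spheres. Distinct images of a neighbor count as distinct bodies.

**Definition 2.** A packing is *jammed* if, for some $\varepsilon>0$, no configuration within $\varepsilon$ of $q$ is a packing after all sizes are multiplied by a common factor greater than one. Particle $i$ is a *rattler* if, arbitrarily close to $q$, there are packings of the same particles in which $i$ touches nothing. The other particles form the *backbone*.

**Definition 3.** Let $K$ be the field generated by the finitely many numbers that specify the shapes and the box or walls. The sizes are *generic* if $\sigma_i=s\rho_i$, where $\rho_1,\dots,\rho_N$ are algebraically independent over $K$ and $s>0$ is arbitrary.

Remark: Since $K$ is countable, this holds with probability one when $\rho$ is drawn from any probability density. The protocol that then chooses $s$ and $q$ is irrelevant.

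**Definition 4.** For each pair of touching bodies, choose any separating hyperplane. We assume that the two bodies meet in a polytope, possibly a single point, as is true for ellipsoids, spherocylinders and polyhedra. Each vertex of this polytope is a *contact* $e$. It has a position $\mathbf x_e$ and the unit normal $\mathbf n_e$ of the hyperplane, directed from one body $k$ to the other body $l$. There are $M$ contacts.

A *velocity* $v$ gives each particle a field $\mathbf v_i(\mathbf x)=\mathbf u_i+\Omega_i(\mathbf x-\mathbf r_i)$, with $\Omega_i$ antisymmetric. Walls are at rest, and images move with their particle. The *rigidity matrix* $A$ is defined by

$$
(Av)_e=\mathbf n_e\cdot[\mathbf v_l(\mathbf x_e)-\mathbf v_k(\mathbf x_e)]. \tag{1}
$$

**Definition 5.** A *self-stress* is a vector $\omega\in\mathbb R^M$, with entries of any sign, such that $A^{T}\omega=0$. Define $a_i\in\mathbb R^M$ as follows. If contact $e$ involves particle $i$, then $(a_i)_e>0$ is the distance from its center to the contact hyperplane. Otherwise $(a_i)_e=0$. Put $b=\sum_i a_i$. The *pressure* (or virial) of particle $i$ and the total pressure are

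$$
p_i(\omega)=a_i\cdot\omega,\qquad P(\omega)=b\cdot\omega .
$$

For spheres we drop the rotations, and the nonzero entries of $a_i$ all equal the radius $\sigma_i$. Their walls are taken to be half-spaces or balls. The last two definitions concern only spheres.

**Definition 6.** The *contacts of* a set $S$ of spheres are those within $S$ or between $S$ and a wall. Their number is $c(S)$. A *flex* of $S$ is a velocity with $(Av)_e\ge0$ on these contacts. In a container, a nonempty $S$ is *rigid* if its only flex is zero. In a periodic box, $S$ is rigid if $|S|\ge2$ and its only flexes are common translations.

**Definition 7.** The *excess* of $S$ is $X(S)=c(S)-d|S|$ in a container. In a periodic box it is $X(S)=c(S)-d(|S|-1)$, and we consider only sets containing a chosen sphere, the *anchor*. The *cut set* $C$ is the smallest set that maximizes $X$.

Remark: Counting contacts gives

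$$
X(S\cup S')+X(S\cap S')\ge X(S)+X(S'). \tag{2}
$$

The maximizers are therefore closed under intersection, so $C$ is well defined.

## III. Proofs of the stability theorems

Section III A shows what local tests miss. Section III B proves the general criterion and is independent of it. Section III C uses both.

### A. Stability via the convex hull of a cluster

Let $T$ be a nonempty set of spheres, and hold every other body fixed. Let $g_e\in\mathbb R^{d|T|}$ be the rows of $A$ for the contacts involving $T$, restricted to the columns of $T$. We call $T$ *blocked* if no $u\ne0$ has $g_e\cdot u\ge0$ for all $e$.

**Theorem 1.** *The set $T$ is blocked if and only if the origin is interior to $\mathrm{Conv}\{g_e\}$. This requires at least $d|T|+1$ contacts. Every nonempty subset of a rigid set $S$, other than $S$ itself in a periodic box, is blocked by the contacts of $S$ alone.*

*Proof.* The origin fails to be interior exactly when a closed half-space bounded by a hyperplane through the origin contains every $g_e$. A polytope with interior in $\mathbb R^{d|T|}$ has at least $d|T|+1$ vertices. Finally, a nonzero motion of $T$, extended by zero, would be a flex of $S$ forbidden by rigidity. ∎

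For $|T|=1$ this is the geometric test of Ref. [1]. That test therefore never removes a member of a rigid set. It is known that local stability does not imply collective stability [2]. The next theorem shows that the gap survives perturbation of the radii and is not closed by testing clusters of bounded size.

**Theorem 2.** *For every $d\ge2$ and $k\ge3$ there are a container and an open set of $\rho$ admitting a jammed packing of $k+1$ spheres with the following properties. Every sphere passes the recursive hull test, yet $k$ of them are rattlers. Every nonempty proper subset of these rattlers is blocked.*

*Proof.* Place $k$ unit spheres at the vertices of a planar regular $k$-gon of side 2. Let $\mathbf n_j^{\pm}$ be the unit vectors from sphere $j$ toward spheres $j\pm1$, and put $\mathbf m_j=-(2\mathbf n_j^++\mathbf n_j^-)$. Let $\mathbf w_1,\dots,\mathbf w_{d-1}$ be the vertices of a regular simplex centered at the origin of the $(d-2)$-dimensional space orthogonal to the polygon. For $d=2$ take $\mathbf w_1=\mathbf 0$. Pin balls against sphere $j$ in the directions $\mathbf m_j+\mathbf w_l$, small enough to touch nothing else.

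Up to scale, the only linear relation among the $d+1$ contact directions of sphere $j$ is

$$
2\mathbf n_j^++\mathbf n_j^-+\frac1{d-1}\sum_l(\mathbf m_j+\mathbf w_l)=\mathbf 0 .
$$

Force balance therefore doubles the force from each link of the ring to the next. Going around the ring shows that it has no nonzero self-stress. Its rigidity matrix is $dk\times dk$ and hence invertible. Some velocity thus opens every contact, and all $k$ spheres are rattlers.

An arc of $\ell<k$ spheres has $d\ell+1$ contacts. The forces that balance on the arc form a one-dimensional space, spanned by a strictly positive vector. Hence the rows $g_e$ have rank $d\ell$, and $g_e\cdot u\ge0$ for all $e$ forces $u=0$. The arc is blocked, and so is every proper subset of the ring, being a union of arcs that do not touch.

Far away, hold a unit sphere $0$ with $d+1$ pinned balls at the vertices of a regular simplex. This jams the packing. For $\rho$ near $(1,\dots,1)$, take $s=1/\rho_0$. The implicit function theorem repositions the ring with the same contacts. Invertibility and blocking are open conditions, so all conclusions persist. ∎

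### B. Stability via the pressure

**Theorem 3.** *A jammed packing has a nonzero self-stress $\omega^+\ge0$. In particular, $P(\omega^+)>0$.*

*Proof.* Otherwise Gordan's theorem of the alternative gives a velocity with $(Av)_e>0$ for every $e$. Move the particles smoothly with this initial velocity.

Suppose that bodies $k$ and $l$ meet at a sequence of times $t_m\downarrow0$. Then there are points $\mathbf y_m\in D_k$ and $\mathbf y'_m\in D_l$ with

$$
\mathbf y_m+t_m\mathbf v_k(\mathbf y_m)=\mathbf y'_m+t_m\mathbf v_l(\mathbf y'_m)+o(t_m).
$$

Along a subsequence both converge to a point $\mathbf z\in D_k\cap D_l$. If $\mathbf n$ is the chosen normal for this pair, then $\mathbf n\cdot\mathbf y_m\le\mathbf n\cdot\mathbf y_m'$. It follows that $\mathbf n\cdot[\mathbf v_l(\mathbf z)-\mathbf v_k(\mathbf z)]\le0$. But this expression is affine in $\mathbf z$ and positive at every vertex of $D_k\cap D_l$, a contradiction.

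For small $t>0$, therefore, nothing touches and all particles can grow. This contradicts jamming. ∎

We next record a standard consequence of genericity. We use the Tarski–Seidenberg theorem [13]: a set defined by polynomial inequalities over $K$, logical connectives and quantifiers over real variables is semialgebraic over $K$.

**Theorem 4.** *Let $z$ be a real vector whose first $N$ coordinates $\rho$ are algebraically independent over $K$. There is an analytic map $z(\rho')$, defined near $\rho$, with first coordinates $\rho'$ and with $z(\rho)=z$, such that:*

*(a) any set that is semialgebraic over $K$ and contains $z$ also contains $z(\rho')$ for all $\rho'$ near $\rho$;*

*(b) any first partial derivative of a coordinate that vanishes at $\rho$ vanishes near $\rho$.*

*Proof.* Choose further coordinates $\tau$ of $z$ so that $(\rho,\tau)$ is a transcendence basis of $K(z)$ over $K$. Each coordinate of $z$ is a simple root of its minimal polynomial over $K(\rho,\tau)$. By the implicit function theorem it continues to an analytic function of $(\rho',\tau')$. On a small box with rational corners, this root is isolated by a rational interval, so the function is semialgebraic over $K$.

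By Tarski–Seidenberg, the parameter sets on which the conditions in (a) and (b) hold are also semialgebraic over $K$. No nonzero polynomial over $K$ vanishes at $(\rho,\tau)$, so each has constant sign near that point. Any such set containing $(\rho,\tau)$ is therefore a neighborhood of it. Now fix $\tau'=\tau$. ∎

**Theorem 5.** *For a jammed packing with generic sizes, there are numbers $\pi_i\ge0$ with $\sum_i\pi_i=1$ such that the following hold.*

*(a) Every self-stress satisfies $p_i(\omega)=\pi_iP(\omega)$ for all $i$.*

*(b) Particle $i$ is a rattler if and only if $\pi_i=0$, and this holds if and only if $Av=a_i$ has a solution. A single continuous motion frees all rattlers at once.*

*(c) Let $v^\ast$ minimize $|Av-b|^2$, and put $\omega^\ast=b-Av^\ast$. Then $p_i(\omega^\ast)>0$ on the backbone and $p_i(\omega^\ast)=0$ on the rattlers.*

*Proof.* Take $\varepsilon$ in Definition 2 to be rational, and apply Theorem 4 to $z=(\rho,s,q,\{\mathbf x_e\})$. The following three conditions are semialgebraic over $K$:

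1. $q$ is a packing with sizes $s\rho$.
2. Each $\mathbf x_e$ lies in both of its bodies.
3. No configuration within $\varepsilon$ of $q$ is a packing with sizes $s'\rho$ for any $s'>s$.

In a periodic box only finitely many images enter these conditions, since we may restrict $z$ to a bounded neighborhood and $s'$ to $s'<2s$. We obtain an analytic family $s(\rho'),q(\rho'),\mathbf x_e(\rho')$ satisfying all three. Define

$$
\pi_i=-\left.\frac{\partial\ln s}{\partial\ln\rho'_i}\right|_{\rho'=\rho}. \tag{3}
$$

*Part (a).* Follow the curve on which $\rho_i$ is multiplied by $e^t$. Dots denote derivatives at $t=0$, so that $\dot\sigma_j/\sigma_j=\delta_{ij}-\pi_i$. Let $v^{(i)}$ be the velocity of $q$ along this curve.

For a contact $e$ between bodies $k$ and $l$, write $\mathbf x_e=\mathbf r_k+\sigma_kR_k\mathbf y(t)$ with $\mathbf y(t)\in Q_k$. The point $\mathbf y(0)$ maximizes $\mathbf n_e\cdot R_k(0)\mathbf y$ over $Q_k$. Because the curve exists for both signs of $t$, we have $\mathbf n_e\cdot R_k(0)\dot{\mathbf y}=0$. No smoothness of $Q_k$ is needed for this. The same argument applies to body $l$, whose outward normal is $-\mathbf n_e$. Therefore

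$$
\mathbf n_e\cdot\dot{\mathbf x}_e
=\mathbf n_e\cdot\mathbf v_k(\mathbf x_e)+\frac{\dot\sigma_k}{\sigma_k}(a_k)_e
=\mathbf n_e\cdot\mathbf v_l(\mathbf x_e)-\frac{\dot\sigma_l}{\sigma_l}(a_l)_e ,
$$

where the last expression is zero if $l$ is a wall. Subtracting gives

$$
Av^{(i)}=\sum_j(\delta_{ij}-\pi_i)\,a_j=a_i-\pi_ib. \tag{4}
$$

The dot product of Eq. (4) with any self-stress gives (a). Applying (a) to $\omega^+$ from Theorem 3 shows that $\pi_i\ge0$ and $\sum_i\pi_i=1$.

*Part (b).* Let $Z=\{i:\pi_i=0\}$. By Theorem 4(b), the derivatives $\partial s/\partial\rho'_i$ with $i\in Z$ vanish throughout a neighborhood of $\rho$. Multiply all of these $\rho_i$ by $e^t$, with $t>0$ small. The scale $s$ does not change, so $q(t)$ is a packing in which the particles of $Z$ are enlarged and the others have their original sizes. Shrink the enlarged particles back. Each now lies in the interior of its enlarged copy and touches nothing. Since $q(t)\to q$ as $t\to0$, this motion frees all of $Z$ at once.

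Conversely, let $i$ be a rattler. Choose a packing $\tilde q$ with $|\tilde q-q|<\varepsilon/2$ in which $i$ touches nothing. Let $\rho^t$ be $\rho$ with $\rho_i$ multiplied by $e^t$. For small $t>0$, the configuration $\tilde q$ is still a packing with sizes $s(\rho)\rho^t$, and $|\tilde q-q(\rho^t)|<\varepsilon$. Condition 3 at $\rho^t$ gives $s(\rho^t)\ge s(\rho)$. Hence $\pi_i\le0$, and so $\pi_i=0$.

If $\pi_i=0$, Eq. (4) solves $Av=a_i$. If $Av=a_i$ is solvable, then $p_i(\omega^+)=0$, and (a) gives $\pi_i=0$.

*Part (c).* The vector $\omega^\ast$ is the orthogonal projection of $b$ onto the space of self-stresses. It is nonzero because $b\cdot\omega^+>0$. Thus $P(\omega^\ast)=|\omega^\ast|^2>0$, and (c) follows from (a) and (b). ∎

Part (b) is a collective counterpart of the Voronoi theorem of Ref. [1]. There a sphere is tested by trying to move or enlarge it in a fixed cell. Here it is enlarged while every other particle is free to translate and rotate. Note that $\omega^\ast$ may contain tensions and need not be a physical set of forces. Its pressures nevertheless agree, up to a positive factor, with those of every nonzero compressive self-stress.

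**Corollary 5.1.** *In a jammed sphere packing with generic radii, any rigid set equals the backbone. In a periodic box the backbone is always rigid.*

*Proof.* A rigid set $S$ has a self-stress that is strictly positive on all of its contacts [14]. Extend it by zero. Its pressures are positive exactly on $S$, so $S$ is the backbone by Theorem 5.

That a periodic packing contains a rigid set is due to Connelly [15], and we recall the argument. If a component of the contact graph has a flex other than a translation, move it slightly along that flex. Since $|\mathbf x+t\mathbf u|>|\mathbf x|$ whenever $\mathbf x\cdot\mathbf u\ge0$, $\mathbf u\neq\mathbf 0$ and $t>0$, some contact opens. The surviving contacts keep their directions, and none is created. Repeat with steps totaling less than $\varepsilon$. Jamming forbids the loss of all contacts, so we end with a rigid component. It has only been translated, and was therefore rigid at the start. ∎

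In a container the backbone can fail to be rigid, for example by sliding between parallel walls. Theorem 5 covers that case, but the next subsection does not.

### C. Stability via a minimum cut

Given a rigid set $B$ of spheres, let $A'$ be the submatrix of $A$ whose rows are the contacts involving a sphere outside $B$ and whose columns belong to the spheres outside $B$.

**Theorem 6.** *Let the radii and dimension be arbitrary. Let $B$ be a rigid set, such as a rigid backbone, containing the anchor if the box is periodic. Then:*

*(a) $B\subseteq C$;*

*(b) if $X(C)=1$, then $C=B$;*

*(c) if the rows of $A'$ are linearly independent, then $C=B$.*

*Proof.* Let $S$ be any admissible set with $T=B\setminus S$ nonempty. By Theorem 1, at least $d|T|+1$ contacts of $B$ involve $T$, and none of them is a contact of $S$. Hence

$$
X(S\cup B)\ge X(S)+1. \tag{5}
$$

Every maximizer therefore contains $B$, which proves (a).

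Taking $S$ to be empty, or the anchor alone, gives $X(B)\ge1$. If $X(C)=1$, then $B$ is itself a maximizer, which proves (b).

For (c), consider the contacts of $C$ that are not contacts of $B$. Their rows in $A'$ are independent and supported on $d|C\setminus B|$ columns, so there are at most that many of them. Thus $X(C)\le X(B)$, and again $B$ is a maximizer. ∎

By counting rows and columns, a set $S$ carries at least $X(S)$ independent self-stresses. The condition $X(C)=1$ therefore holds whenever the packing is isostatic, meaning that its self-stress is unique up to scale. The condition can be checked from the output without knowing this in advance.

For disks, no assumption on the number of self-stresses is needed. We use Cauchy's index lemma, in the form given in Ref. [6]. If the edges of a connected simple plane graph with $k\ge3$ vertices are given signs, then the total number of sign changes around the vertices is at most $4k-8$.

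**Theorem 7.** *Consider a jammed disk packing with generic radii and a rigid backbone $B$, containing the anchor if the box is periodic. Then $C=B$. In particular, the contact graph alone determines the rattlers.*

*Proof.* By Theorem 6(c), it suffices to show that the rows of $A'$ are independent. Suppose that $\omega\neq0$ is a dependency of minimal support. Let the support involve $k$ rattlers, $m$ contacts between rattlers, and $m'$ other contacts. By minimality, $m+m'\le2k+1$, and the $m$ contacts form a connected graph $G$ on the $k$ rattlers.

For each rattler $i$, Theorem 5(b) gives a velocity with $Av=a_i$. Since $a_i$ vanishes on the contacts of $B$, this velocity restricts to a flex of $B$. After subtracting a translation if necessary, it is zero on $B$. Hence $\omega\cdot a_i=0$. With the normals directed away from $i$, we have

$$
\sum_{e\ni i}\omega_e\mathbf n_e=\mathbf 0,\qquad\sum_{e\ni i}\omega_e=0. \tag{6}
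$$

As in Ref. [6], Eq. (6) forces at least four sign changes of $\omega$ around each of the $k$ rattlers. With fewer, a line would separate the positive from the negative normals on the unit circle. Some affine function $f$ would then have $\omega_ef(\mathbf n_e)>0$ for every supporting contact of $i$, while Eq. (6) says that these terms sum to zero.

Each of the $k$ rattlers thus has at least four supporting contacts, and

$$
4k\le2m+m'\le4k+2-m'.
$$

It follows that $m'\le2$ and $m\ge2k-1$. Deleting a contact removes at most two sign changes, so $G$ has at least $4k-4$ of them. If $G$ is a simple plane graph, then $m\ge2k-1$ implies $k\ge3$, and Cauchy's lemma is contradicted.

In a container, $G$ is simple and plane because the disks do not overlap. In a periodic box it has a simple plane lift unless it contains a noncontractible cycle. Such a cycle is a simple closed curve that avoids the segments joining touching backbone disks. Its lifts cut the plane into strips of bounded width, each invariant under a lattice vector. Each component of the lifted backbone graph lies in one strip, so its centers take finitely many heights in the direction normal to that vector. A highest center has all of its backbone contacts in a closed half-plane, which contradicts Theorem 1. ∎

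The backbone in Theorem 7 may be hyperstatic, as happens for generic radii in a rectangular box [5]. Only the contacts of the rattlers are shown to be independent.

## IV. Algorithmic complexity

The theorems combine into the following procedure, whose input is a jammed packing with its contacts.

**Algorithm 1: Backbone**

1. If the particles are spheres with a rigid backbone, compute $C$.
2. In that case, return $C$ if $X(C)=1$, or if $d=2$ and the radii are generic.
3. Otherwise, if the sizes are generic, solve $A^TAv=A^Tb$ and return $\{i:a_i\cdot(b-Av)>0\}$.

To compute $C$, we build a closure network [12] with a node for each contact and for each sphere other than the anchor. Join the source to each contact with capacity 1, each contact to its spheres with capacity $M+1$, and each sphere to the sink with capacity $d$. The cheapest cut that places a given set $S$ on the source side, with the anchor understood to be included, has capacity $M-X(S)$. After a maximum flow, the spheres reachable from the source in the residual network, together with any anchor, therefore form $C$.

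The network has $O(M+N)$ arcs, so the algorithm of Ref. [16] takes $(M+N)^{1+o(1)}$ time with high probability. The dimension enters only as a capacity, and no coordinates are used. By comparison, the bound in Ref. [1] for a single hull of $n$ neighbors is $O(n^{\lfloor d/2\rfloor})$.

In a periodic box the anchor must lie in $B$. If $|B|>N/2$, try $r$ random anchors and keep the smallest output with more than $N/2$ members. By Eq. (5), all anchors in $B$ give the same set $C$. Any other output $C'$ with more than $N/2$ members meets $B$, and so contains $B$ by the same inequality. Since $X(C\cup C')\le X(C')$, Eq. (2) gives $X(C\cap C')\ge X(C)$, whence $C\subseteq C'$. The choice therefore fails with probability less than $2^{-r}$.

Step 3 is a consistent positive semidefinite system with $O(N)$ unknowns at fixed $d$. In exact arithmetic, conjugate gradients [17] solves it in $O(N)$ iterations of cost $O(M+N)$ each. For spheres and a fixed number of walls, $M=O(N)$, because a sphere touches only boundedly many spheres at least as large as itself. The total is then $O(N^2)$ operations. This equals the worst-case bound given in Ref. [1] for the local recursion, and is below the cubic cost quoted there for the method of Ref. [3].

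## V. Further extensions

We have shown that, for generic sizes, the rattlers of a jammed packing of convex particles are determined by one linear problem, and that for spheres the contact graph often suffices. The arguments extend to two other models considered in Ref. [1].

1. **Soft spheres.** In a periodic box, let the energy be $\sum h_{ij}^\gamma$ over overlapping pairs, where $h_{ij}=1-|\mathbf r_i-\mathbf r_j|/(\sigma_i+\sigma_j)$ and $\gamma>1$ is rational. Count every pair with $h_{ij}\ge0$ as a contact, and let $F\neq\emptyset$ be the set of spheres with a positive overlap. Suppose that $F$ alone is at a strict local minimum up to translation, that no sphere contains another, and that the radii themselves are algebraically independent over $K$. Then $F$ is rigid, since the energy does not increase along a flex.

   Fix one center of $F$ at the origin. The strict local minimizers in a bounded region form a countable semialgebraic set, which must be finite. The centers of $F$ are therefore algebraic over $K(\sigma_j:j\in F)$. Apply Theorem 4 to $(\sigma,q)$, preserving these algebraic relations and the contacts of zero overlap, and vary $\ln\sigma_i$ for some $i\notin F$. The centers of $F$ stay fixed, and differentiating the contact equations gives $Av=a_i$ with $v=0$ on $F$. Thus no self-stress exerts pressure outside $F$. For $d=2$ and an anchor in $F$, the proof of Theorem 7 now gives $C=F$, however hyperstatic $F$ may be.

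2. **Mari–Kurchan interactions** [18]. Here a contact satisfies $|\mathbf r_j-\mathbf r_i+\boldsymbol\Lambda_{ij}|=s(\rho_i+\rho_j)$, with at most one contact per pair. Let $B$ be rigid and contain the anchor. Suppose that the coordinates of the shifts $\boldsymbol\Lambda_{ij}$, $i<j$, are algebraically independent over $K(\rho)$, and use them as the parameters in Theorem 4.

   For a contact $e$ involving a sphere outside $B$, vary a coordinate of its shift along which $\mathbf n_e$ has a component $\nu\ne0$. This gives $Av+\nu\mathbf 1_e=(\dot s/s)\,b$, where $\mathbf 1_e$ is the unit vector of that contact. The positive self-stress of $B$ forces $\dot s=0$, and rigidity then lets us take $v=0$ on $B$. Every $\mathbf 1_e$ thus lies in the column space of $A'$, so its rows are independent. These contacts can all be opened at once, and Theorem 6(c) gives $C=B$. This holds in every dimension, including for equal radii.

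The results have limits. They assume a jammed packing with exactly known contacts, and we have not analyzed rounding errors or run numerical tests. We do not claim Theorem 7 for $d\ge3$.

Genericity also cannot be dropped from Theorem 5. A disk whose radius is tuned so that it touches three pinned disks on one side is a rattler, yet it carries a self-stress of nonzero pressure, since three points on a circle are never collinear. For spheres with nongeneric radii and $X(C)>1$, the cut set is in general only an outer bound, and linear programming [2] remains the exact method.

## References

[1] P. K. Morse and E. Corwin, *Local stability of spheres via the convex hull and the radical Voronoi diagram*, arXiv:2309.16484 (2023).

[2] A. Donev, S. Torquato, F. H. Stillinger, and R. Connelly, J. Comput. Phys. **197**, 139 (2004).

[3] E. Lerner, G. Düring, and M. Wyart, Comput. Phys. Commun. **184**, 628 (2013).

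[4] P. Charbonneau, E. I. Corwin, G. Parisi, and F. Zamponi, Phys. Rev. Lett. **114**, 125504 (2015).

[5] R. Connelly, S. J. Gortler, E. Solomonides, and M. Yampolskaya, *The isostatic conjecture*, arXiv:1702.08442.

[6] R. Connelly, S. J. Gortler, and L. Theran, *Rigidity for sticky disks*, arXiv:1809.02006.

[7] S. Dewar, *Identifying contact graphs of sphere packings with generic radii*, arXiv:2302.12588.

[8] A. Donev, R. Connelly, F. H. Stillinger, and S. Torquato, Phys. Rev. E **75**, 051304 (2007).

[9] D. Drusvyatskiy, A. D. Ioffe, and A. S. Lewis, *Generic minimizing behavior in semi-algebraic optimization*, arXiv:1504.07694.

[10] D. J. Jacobs and B. Hendrickson, J. Comput. Phys. **137**, 346 (1997).

[11] W. G. Ellenbroek, V. F. Hagh, A. Kumar, M. F. Thorpe, and M. van Hecke, Phys. Rev. Lett. **114**, 135501 (2015).

[12] J.-C. Picard, Manage. Sci. **22**, 1268 (1976).

[13] S. Basu, R. Pollack, and M.-F. Roy, *Algorithms in Real Algebraic Geometry* (Springer, 2006), Ch. 2.

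[14] B. Roth and W. Whiteley, Trans. Am. Math. Soc. **265**, 419 (1981).

[15] R. Connelly, Eur. J. Combin. **29**, 1862 (2008).

[16] L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, and S. Sachdeva, *Maximum flow and minimum-cost flow in almost-linear time*, arXiv:2203.00671.

[17] M. R. Hestenes and E. Stiefel, J. Res. Natl. Bur. Stand. **49**, 409 (1952).

[18] R. Mari and J. Kurchan, J. Chem. Phys. **135**, 124504 (2011).
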